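# Entanglement as a necessary resource for quantum Parrondo's games under decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when entanglement is useful in history dependent quantum Parrondo's games with a noisy initial state. For the maximally entangled (GHZ) state we obtain the payoff of every game sequence under every single qubit channel. Interference contributes only to the last round, so the long-run payoff is classical. We then allow arbitrary initial states. If game $B$ is never played twice in succession, a separable state reproduces the payoff of any given state. This includes the much studied sequence $AAB$. For sequences containing $BB$, under explicit conditions on the coins, the best entangled state beats the best separable state by an amount proportional to the number of $BB$ pairs. For the standard coins with suitable phases, repeated $AABB$ has a positive advantage per round under amplitude damping, depolarizing and phase damping noise of every strength $0<p<1$. Finally, we construct a Parrondo paradox that cannot occur without entanglement. Under amplitude damping, games $A$ and $B$ lose on every initial state and every sequence loses on every separable state, yet a periodic sequence wins on an entangled state.

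Keywords: Quantum Parrondo's games; decoherence; entanglement; payoffs

## I. Introduction

Quantum game theory began with the work of Meyer [1] and of Eisert, Wilkens and Lewenstein [2]. One of its basic questions is whether an entangled state allows a player to achieve something that no separable state allows. Since real qubits interact with their environment, the question has to be answered in the presence of noise.

In Parrondo's paradox, two losing games are combined into a winning one [3]. The history dependent version is due to Parrondo, Harmer and Abbott [4], and its limit theorems were proved by Ethier and Lee [5]. Flitney, Ng and Abbott [6] quantized it. They found phase dependent payoffs for a single sequence $AAB$ on the GHZ state, and noted that these disappear when the sequence is repeated. Khan, Ramzan and Khan [7] computed the GHZ payoffs of $AAB$, repeated $AAB$, repeated $A$, $B$, $BB$ and $BBB$ under three noise channels, and concluded that entanglement can play a crucial role.

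Other quantizations of the history dependent game use unentangled states [8]. Noise [9] and entangled coins [10, 11] have been studied in quantum walk versions, where entanglement is known to be unnecessary for the paradox [11, 12]. Ng and Abbott asked whether entanglement alone can couple two Parrondo games [13]. These studies compare particular initial states. To our knowledge, no Parrondo effect has been shown to be out of reach of all separable states.

In this paper we keep the model of refs. [6, 7] and prove four results. Theorem 1 extends the payoffs of ref. [7] to all sequences and all single qubit channels. Theorem 2 shows that the $AAB$ payoffs do not require entanglement. Theorem 3 identifies consecutive plays of $B$ as the source of an advantage over all separable states. Theorem 4, the main result, gives a Parrondo paradox for which entanglement is necessary.

Our proofs use Doeblin's splitting and monotone coupling of Markov chains [14]. They also use the idea of improving a product state by small two-qubit rotations, due to Anshu, Gosset, Morenz Korol and Soleimanifar [15]. Their theorems concern local Hamiltonians and require a lower bound on the energy variance. Our payoff operator is not strictly local, and we prove the required estimates directly.

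## II. History dependent quantum Parrondo's games

Round $t$ is played on qubit $t$. The states $|0\rangle$ and $|1\rangle$ represent the results $x_t=-1$ (loss) and $x_t=+1$ (win). Game $A$ applies the coin

$$
A(\theta,\gamma,\delta)=\begin{pmatrix} e^{-i(\gamma+\delta)/2}\cos\theta & -e^{-i(\gamma-\delta)/2}\sin\theta\\ e^{i(\gamma-\delta)/2}\sin\theta & e^{i(\gamma+\delta)/2}\cos\theta\end{pmatrix}. \tag{1}
$$

Game $B$ applies one of four coins $A_i=A(\phi_i,\alpha_i,\beta_i)$, controlled by qubits $t-2$ and $t-1$. The indices $i=1,2,3,4$ correspond to the histories
$$h_t=(x_{t-2},x_{t-1})=(-,-),\ (-,+),\ (+,-),\ (+,+),$$
and we use either label for a coin.

A *sequence* is a word $s=s_1\cdots s_n$ fixed in advance. Each of the first two rounds is either $A$ or idle (the identity coin), and each later round is $A$ or $B$. The sequences $B$, $BB$ and $BBB$ of refs. [6, 7] begin with two idle rounds. All qubits are measured at the end, and the payoff is the expectation of $x_1+\dots+x_n$.

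The classical winning probabilities are $q=\sin^2\theta$ and $q_i=\sin^2\phi_i$. The *standard coins* [4, 6] have

$$
q=\tfrac12-\epsilon,\qquad q_1=\tfrac9{10}-\epsilon,\qquad q_2=q_3=\tfrac14-\epsilon,\qquad q_4=\tfrac7{10}-\epsilon, \tag{2}
$$

with small $\epsilon\ge0$. For any $q_i\in(0,1)$, the classical game $B$ pays $n\mu+O(1)$ in $n$ rounds, where [4, 5]

$$
\mu=\frac{q_1q_2-(1-q_3)(1-q_4)}{q_1q_2+2q_1(1-q_4)+(1-q_3)(1-q_4)}. \tag{3}
$$

## III. Quantum channels

As in ref. [7], a channel $\Phi$ acts on each qubit of the initial state $\rho$ before the game. Let $\Phi^*$ be its adjoint. To a coin $U$ we associate the observable

$$
O=\Phi^*(-U^\dagger\sigma_zU)=b+\mathbf v\cdot\boldsymbol\sigma . \tag{4}
$$

We write $O_A$ for game $A$ and $O_i=b_i+\mathbf v_i\cdot\boldsymbol\sigma$ for the coins of $B$.

The three channels of ref. [7] satisfy $\Phi^*(\sigma_{x,y})=c\,\sigma_{x,y}$ and $\Phi^*(\sigma_z)=\tau+\lambda\sigma_z$. In terms of the decoherence parameter $p$, the constants are as follows.

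| Channel | $c$ | $\lambda$ | $\tau$ |
|---|---|---|---|
| Amplitude damping | $\sqrt{1-p}$ | $1-p$ | $p$ |
| Depolarizing | $1-p$ | $1-p$ | $0$ |
| Phase damping | $\sqrt{1-p}$ | $1$ | $0$ |

For these channels the coin (1) gives

$$
O=(2q-1)(\tau+\lambda\sigma_z)+c\sin2\theta\,(\sigma_x\cos\delta-\sigma_y\sin\delta). \tag{5}
$$

Let $O_t(h)$ be the observable of round $t$ after history $h$, and put $E_t(x|h)=[1+xO_t(h)]/2$.

**Lemma 1.** *For any channel, the results $x=(x_1,\dots,x_n)$ have probability $\operatorname{Tr}\big[\rho\bigotimes_tE_t(x_t|h_t)\big]$.*

*Proof.* This is the principle of deferred measurement [16]. Apply the gates to the basis bra $\langle x|$, starting with the last. When gate $t$ is reached, its two controls are still basis bras, so it acts as the single coin $U_t(h_t)$. The outcome is $\bigotimes_t\langle x_t|U_t(h_t)$. Applying $\Phi^*$ to each factor of the corresponding projector gives the claim. ∎

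The payoff is therefore $\operatorname{Tr}\rho H_s$, where

$$
H_s=\sum_{t=1}^nM_t,\qquad M_t=\sum_x x_t\bigotimes_jE_j(x_j|h_j). \tag{6}
$$

The operator $M_t$ acts only on the first $t$ qubits. We denote by $V(s)$ the largest payoff over all initial states, and by $V_{\rm sep}(s)$ the largest payoff over separable states, that is, mixtures of product states.

Noise also limits the memory of the game. Suppose that, for some $0<\eta<1/2$,

$$
\|O_t(h)\|\le1-2\eta\quad\text{for all } t,h. \tag{7}
$$

Such an $\eta$ exists for each of the three channels when $p>0$ and all classical probabilities lie in $(0,1)$. For depolarizing and phase damping this is immediate from equation (5). For amplitude damping, the two operators $(1\pm O)/2$ have the positive determinants $pq^2$ and $p(1-q)^2$.

**Lemma 2.** *Under condition (7) there is a random partition of the rounds into intervals $S$, with a law depending only on $\eta$ and $n$, such that*

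$$
H_s=\mathbb E\sum_SH_S,\qquad \|H_S\|\le|S|. \tag{8}
$$

*Here $H_S$ acts only on the qubits in $S$ and depends only on the observables of the rounds in $S$. The interval $S(t)$ containing round $t$ satisfies $\mathbb E|S(t)|^2\le L$, where $L$ depends only on $\eta$.*

*Proof.* Write

$$
E_t(x|h)=2\eta\cdot\frac12+(1-2\eta)\,\frac{1+xO_t(h)/(1-2\eta)}2 .
$$

Thus each round is independently *marked* with probability $2\eta$. A marked round is a fair toss that ignores both its qubit and its history. An unmarked round is a valid measurement by (7).

Start a new interval at $t$ whenever $t$ and $t+1$ are both marked. The measurements in an interval then ignore all results preceding it. Summing over the results outside the interval gives the identity on the other qubits, which proves (8).

If $|S(t)|>4k$, then $k$ specified disjoint pairs of adjacent rounds on one side of $t$ all fail to be doubly marked. This has probability at most $2(1-4\eta^2)^k$, which bounds the second moment. ∎

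It follows that replacing the observables of one round by any others obeying (7) changes $H_s$ by at most $2L$ in norm. Since $H_s$ is affine in these observables, changing each of them by at most $\xi$ changes $H_s$ by at most $2L\xi/(1-2\eta)$.

## IV. Results and discussions

### A. The maximally entangled state

We first take the state $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ used in refs. [6, 7]. For $a=0,1$, let $C_a$ be the payoff of the classical game whose round $t$ has mean $\langle a|O_t(h)|a\rangle$ after history $h$. Put $w_t(h)=\langle1|O_t(h)|0\rangle$.

**Theorem 1.** *For every sequence and every single qubit channel, the GHZ payoff is*

$$
\frac{C_0+C_1}2+\mathcal I,\qquad 
\mathcal I=2^{1-n}\,\mathrm{Re}\sum_{x_1,\dots,x_{n-1}}x_1\cdots x_{n-1}\prod_{t=1}^nw_t(h_t). \tag{9}
$$

*The term $\mathcal I$ comes from the last round alone and satisfies $|\mathcal I|\le1$. For the three channels above, $|\mathcal I|\le c^n$. It vanishes if some round $j<n$ has no $B$ at either $j+1$ or $j+2$.*

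*Proof.* By Lemma 1, the probability of $x$ is the average of the two classical probabilities plus $\mathrm{Re}\prod_t[x_tw_t(h_t)/2]$. No history contains $x_n$, so this extra term sums to zero over $x_n$. It therefore contributes only to the mean of $x_n$, and that contribution is $\mathcal I$.

The bounds follow from $|w_t|\le1$ and, by equation (5), from $|w_t|\le c$. If no $w_t$ depends on $x_j$, the sum over $x_j$ vanishes. ∎

For the three channels, the two classical games are obtained by multiplying all biases $2q-1$ and $2q_i-1$ by $k_0=\tau+\lambda$ or by $k_1=\tau-\lambda$. With the standard coins, a single $AAB$ pays

$$
\frac{F(k_0)+F(k_1)}2+\frac{c^3}4\sin^22\theta\sum_{i=1}^4\nu_i\sin2\phi_i\cos(2\delta+\beta_i), \tag{10}
$$

where $\nu=(1,-1,-1,1)$ and
$$F(k)=\left(\tfrac1{20}-6\epsilon\right)k+\tfrac25\epsilon k^2+\tfrac{11}5\epsilon^2k^3.$$

Noise only shrinks the interference term. The increase under amplitude damping reported in ref. [7] therefore comes from the classical part or from the suppression of a negative interference term.

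When $AAB$ is repeated, $\mathcal I=0$ and the payoff per round is exactly $[F(k_0)+F(k_1)]/6$. For the depolarizing channel this is $2\epsilon(1-p)^2/15\ge0$, so the game does not become a losing one.

Under amplitude damping, $A$ pays $-2\epsilon p$ per round and repeated $AAB$ pays $p/60+O(\epsilon)$. The long-run rate of $B$ is the average of (3) over $k=1$ and $k=2p-1$. The numerator of (3) is then
$$\tfrac1{20}\left[k(1-k)-\epsilon(40k+4k^2)\right].$$
Hence, for fixed $p$ and sufficiently small $\epsilon>0$, the paradox occurs when $0<p\le1/2$. It is absent when $1/2<p<1$, because $B$ itself then wins.

### B. Sequences without consecutive plays of $B$

**Theorem 2.** *Fix any coins, any single qubit channel and any sequence not containing $BB$. For every initial state there is a separable state with the same expected result in every round. In particular, $V(s)=V_{\rm sep}(s)$.*

*Proof.* We show by induction that $M_1,\dots,M_t$ are diagonal in a common orthonormal basis of product vectors of the first $t$ qubits. Let $\{|e\rangle\}$ be such a basis for $t-1$ qubits.

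If round $t$ ignores its history, then $M_t$ acts on qubit $t$ alone. We tensor each $|e\rangle$ with its eigenvectors.

If round $t$ is $B$, then round $t-1$ ignores its history. Consequently

$$
M_t=\sum_{u,y=\pm}\frac{(1+uM_{t-2})(1+yM_{t-1})}4\otimes O_{uy}.
$$

The first factors are diagonal in $\{|e\rangle\}$. Thus $M_t=\sum_e|e\rangle\langle e|\otimes Q_e$ with Hermitian single qubit operators $Q_e$. We tensor each $|e\rangle$ with the eigenvectors of its own $Q_e$, which completes the induction.

Deleting the off-diagonal elements of $\rho$ in the final basis gives a separable state and preserves every $\operatorname{Tr}\rho M_t$. ∎

So for each choice of phases and noise, the payoff (10) can be obtained without entanglement.

Without noise, $V=V_{\rm sep}$ holds for *all* sequences. In that case the operators in Lemma 1 are orthogonal projectors onto product vectors, and they diagonalize $H_s$. An advantage over separable states therefore needs both noise and the pattern $BB$.

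### C. Sequences with consecutive plays of $B$

From now on all sequences begin with $AA$. Let $N(s)$ be the number of rounds $t$ with $s_t=s_{t+1}=B$. Let $N_0(s)$ count those for which, in addition, there is no $B$ at $t+2$ or $t+3$.

**Theorem 3.** *Assume (7), that $O_2=O_3$, and that $\mathbf v_1,\mathbf v_2,\mathbf v_4$ are linearly independent. Then there is $\kappa>0$ such that, for every sequence,*

$$
\kappa N_0(s)\le V(s)-V_{\rm sep}(s)\le4LN(s). \tag{11}
$$

*The lower bound holds with $N(s)$ in place of $N_0(s)$ if either*

*(i) $O_1\le O_2\le O_4$, or*

*(ii) $\|O_i-O_j\|<1/2$ for all $i,j$.*

*Proof.* For the upper bound, replace by $A$ every $B$ that follows a $B$. This changes $N(s)$ rounds, so by Lemma 2 it changes each of $V$ and $V_{\rm sep}$ by at most $2LN(s)$. Theorem 2 applies to the new sequence.

We prove the lower bound in four steps.

*Step 1: the best product state.* Choose a pure product state attaining $V_{\rm sep}(s)$, with Bloch vectors $\mathbf r_t$. On a product state the game is a classical chain in which round $t$ has mean $m_t(u,y)=\langle\mathbf r_t|O_t(u,y)|\mathbf r_t\rangle$.

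Let $P_t(u,y)$ be the probability that $h_t=(u,y)$. By (7), $P_t\ge\eta^2$ for $t\geq3$. Let $G_t(u,y)$ be the expected payoff of rounds $t,\dots,n$ given this history, with $G_{n+1}=0$. Then

$$
\begin{aligned}
G_t(u,y)&=\sum_{x=\pm}\frac{1+x\,m_t(u,y)}2\,[x+G_{t+1}(y,x)]\\
&=m_t(u,y)\Delta_t(y)+\tfrac12[G_{t+1}(y,+)+G_{t+1}(y,-)],
\end{aligned} \tag{12}
$$

where

$$
\Delta_t(y)=1+\tfrac12[G_{t+1}(y,+)-G_{t+1}(y,-)].
$$

In the construction of Lemma 2, the history entering round $t+1$ has no influence beyond the interval $S(t+1)$. Hence $|\Delta_t-1|\le L$.

*Step 2: positivity of $\Delta$.* We claim that $\Delta_t(\pm),\Delta_{t+1}(\pm)\ge\Delta_0$ at every counted pair $(t,t+1)$, with $\Delta_0>0$ independent of the sequence.

For a pair counted by $N_0$, the function $G_{t+2}$ is constant. So $\Delta_{t+1}=1$ and
$$\Delta_t(y)=1+\tfrac12[m_{t+1}(y,+)-m_{t+1}(y,-)]\ge2\eta.$$

Under (i), every $m_t$ is nondecreasing in both arguments. Backward induction in (12) shows the same for $G_t$, so $\Delta_t\ge1$ for all $t$.

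Under (ii), put $\xi=\max\|O_i-O_j\|$ and $D=\max_{t,y}|\Delta_t(y)|$. Equation (12) gives $|G_t(+,y)-G_t(-,y)|\le\xi D$. It also gives

$$
\begin{aligned}
G_t(u,+)-G_t(u,-)={}&[m_t(u,+)-m_t(u,-)]\Delta_t(+)\\
&+\sum_x\frac{1+x\,m_t(u,-)}2[G_{t+1}(+,x)-G_{t+1}(-,x)],
\end{aligned}
$$

which has modulus at most $2\xi D$. Hence $|\Delta_t-1|\le\xi D$. It follows that $D\le1/(1-\xi)$ and $\Delta_t\ge(1-2\xi)/(1-\xi)>0$.

*Step 3: a nonzero matrix element.* Fix a counted pair, and abbreviate $\Delta_\pm=\Delta_t(\pm)$ and $\Delta'_\pm=\Delta_{t+1}(\pm)$. The payoff of a product state is affine in each Bloch vector. By (12), its gradient with respect to $\mathbf r_t$ is

$$
\mathbf g_t=\Delta_+\mathbf a_++\Delta_-\mathbf a_-,\qquad \mathbf a_y=\sum_uP_t(u,y)\,\mathbf v_{uy}. \tag{13}
$$

All three coordinates of $\mathbf g_t$ in the basis $(\mathbf v_1,\mathbf v_2,\mathbf v_4)$ are positive. Optimality therefore forces $\mathbf r_t=\mathbf g_t/|\mathbf g_t|$. The same statements hold at $t+1$.

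The mixed derivative with respect to $\mathbf r_t$ and $\mathbf r_{t+1}$ is

$$
\sum_y\mathbf a_y\otimes\mathbf d_y,\qquad \mathbf d_y=\tfrac12(\Delta'_+\mathbf v_{y+}-\Delta'_-\mathbf v_{y-}).
$$

This is the coefficient matrix of $\boldsymbol\sigma\otimes\boldsymbol\sigma$ in the two-qubit operator obtained by taking the expectation of $H_s$ on all other qubits.

Put $\mathbf e_t=\langle-\mathbf r_t|\boldsymbol\sigma|\mathbf r_t\rangle$, so that $|\mathbf e_t\cdot\mathbf a|=|\mathbf r_t\times\mathbf a|$ for real $\mathbf a$. Let $J_t$ be the matrix element of $H_s$ between the optimal product state and the state with qubits $t$ and $t+1$ both reversed. Single qubit terms do not contribute to it, so

$$
J_t=\sum_y(\mathbf e_t\cdot\mathbf a_y)(\mathbf e_{t+1}\cdot\mathbf d_y).
$$

Since $\mathbf e_t\cdot\mathbf g_t=0$, we can eliminate $\mathbf e_t\cdot\mathbf a_-$ to obtain

$$
|J_t|=\frac{|\mathbf r_t\times\mathbf a_+|\;|\mathbf r_{t+1}\times\mathbf d|}{\Delta_-}, \tag{14}
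$$

where

$$
\mathbf d=\Delta_-\mathbf d_+-\Delta_+\mathbf d_-
=\tfrac12\big[\Delta_+\Delta'_-\mathbf v_1-(\Delta_-\Delta'_-+\Delta_+\Delta'_+)\mathbf v_2+\Delta_-\Delta'_+\mathbf v_4\big].
$$

In the basis $(\mathbf v_1,\mathbf v_2,\mathbf v_4)$, the coordinates of $\mathbf a_+$ have signs $(0,+,+)$ and those of $\mathbf d$ have signs $(+,-,+)$. Those of $\mathbf r_t$ and $\mathbf r_{t+1}$ have signs $(+,+,+)$. Neither cross product in (14) can therefore vanish.

Expression (14) is thus a positive continuous function of the values $P_t,P_{t+1}\in[\eta^2,1]$ and $\Delta_\pm,\Delta'_\pm\in[\Delta_0,1+L]$. By compactness, $|J_t|\ge J>0$, with $J$ independent of $s$ and $t$.

*Step 4: an entangled improvement.* Choose a family $T$ of disjoint counted pairs containing at least half of all counted pairs. On each of them apply the rotation

$$
|\mathbf r_t,\mathbf r_{t+1}\rangle\mapsto\cos\omega\,|\mathbf r_t,\mathbf r_{t+1}\rangle+\frac{J_t}{|J_t|}\sin\omega\,|{-\mathbf r_t},-\mathbf r_{t+1}\rangle ,
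$$

with a generator of norm one. The resulting payoff $f(\omega)$ satisfies $f(0)=V_{\rm sep}(s)$ and $f'(0)\ge2J|T|$.

If $k_S$ of these pairs meet an interval $S$, then $k_S\le|S|$. The second derivative of $\langle H_S\rangle$ is the expectation of a double commutator with their generators, and so is at most $4k_S^2|S|\le4k_S|S|^2$ in modulus. Lemma 2 now gives

$$
|f''(\omega)|\le4\sum_{(t,t+1)\in T}\mathbb E\big[|S(t)|^2+|S(t+1)|^2\big]\le8L|T|.
$$

Taking $\omega=J/(4L)$ yields $f(\omega)-f(0)\ge J^2|T|/(4L)$. The theorem follows with $\kappa=J^2/(8L)$. ∎

Consider the standard coins with $\beta_2=\beta_3$ and $\phi_i\in(0,\pi/2)$. By equation (5), the vectors $\mathbf v_1,\mathbf v_2,\mathbf v_4$ are independent for $p<1$ when $\beta_1=\beta_2=0$ and $\beta_4=\pi/2$. Their determinant is analytic in the phases, so they are independent for almost all $(\beta_1,\beta_2,\beta_4)$.

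For $m$ repetitions of $AABB$ we have $N_0=N=m$. Entanglement therefore gives a positive advantage per round for all three channels and every $0<p<1$. For depolarizing noise with $3/4<p<1$, condition (ii) also holds, so the advantage is of order $N(s)$ for every sequence.

### D. A Parrondo paradox that requires entanglement

We now use amplitude damping and the coins

$$
q_1=0.002,\quad q_2=q_3=0.75,\quad q_4=0.98,\quad \delta=\beta_1=\beta_2=\beta_3=0,\quad\beta_4=\frac\pi2, \tag{15}
$$

with $\theta,\phi_i\in(0,\pi/2)$. The phases $\gamma$ and $\alpha_i$ play no role.

**Theorem 4.** *For every $p\in[0.999,1)$ there is a nonempty open interval of values of $q$ for each of which the following hold, with some $\zeta>0$ and all sufficiently large $n$.*

*(a) Both games lose on every initial state: $V(A^n)\le-\zeta n$ and $V(AAB^{n-2})\le-\zeta n$.*

*(b) Every sequence loses on every separable state: $V_{\rm sep}(s)\le-\zeta n$ for all $s$ of length $n$.*

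*(c) There are a finite sequence $s_*$ and an entangled state $\rho_*$ such that, for every $m\ge1$, playing $s_*$ repeatedly on $\rho_*^{\otimes m}$ pays $mV(s_*)>0$.*

*Proof.* Let $q$ range over $[0.002,\,0.34]$. Condition (7) holds with a single $\eta$ on this range.

*Step 1: bounds valid for all states.* By equation (5), the winning operator $(1+O)/2$ of a coin with classical probability $r$ has diagonal entries $r$ and $r+c^2(1-2r)$. Its off-diagonal entries have modulus $c\sqrt{r(1-r)}$. Its eigenvalues therefore lie within this distance of the diagonal entries. Since $c^2\le0.001$, the largest eigenvalues are at most

$$
\bar q=0.356,\qquad\bar q_1=0.0045,\qquad\bar q_2=\bar q_3=0.764,\qquad\bar q_4=0.9845. \tag{16}
$$

The smallest eigenvalues for coins 2 and 4 exceed $0.73$ and $0.97$, respectively. Hence $O_1\le O_2=O_3\le O_4$. The vectors $\mathbf v_1$ and $\mathbf v_2$ span the $xz$ plane, and $\mathbf v_4$ lies outside it. So Theorem 3 applies with condition (i).

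By Lemma 1, for any initial state, the probability of a win conditional on all earlier results is at most the corresponding number in (16). These numbers are nondecreasing in both entries of the history. Generate the actual results and those of the classical game (16) from the same uniform random numbers. By induction, each actual result is at most the classical one. Thus the classical game (16) bounds $V(s)$ from above.

*Step 2: the individual games.* We have $\bar q<1/2$ and

$$
\bar q_1\bar q_2=0.003438<0.003658=(1-\bar q_3)(1-\bar q_4).
$$

Equation (3) proves (a) throughout the range of $q$.

*Step 3: sequences without $BB$.* In such a sequence, each $B$ follows an $A$, whose result in the classical game (16) is independent of the past. Suppose that the round before this $A$ is won with probability $w$. The $B$ round is then won with probability

$$
(1-w)[\bar q\bar q_2+(1-\bar q)\bar q_1]+w[\bar q\bar q_4+(1-\bar q)\bar q_3]\le0.275(1-w)+0.843w .
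$$

This is below $0.64$ whenever $w\le0.64$. By induction, every $B$ round pays at most $0.28$. Every $A$ round pays $-0.288$, and at least half of the rounds are $A$. So $V(s)\le-0.004n$ for sequences without $BB$.

Replacing $N(s)$ rounds as in the proof of Theorem 3 gives, for every sequence,

$$
V(s)\le-0.004\,n+2LN(s). \tag{17}
$$

*Step 4: the separable threshold.* Define

$$
R(q)=\limsup_{n\to\infty}\frac1n\max_{|s|=n}V_{\rm sep}(s).
$$

The estimate following Lemma 2 shows that $R$ is continuous in $q$.

At $q=0.002$, the largest winning eigenvalue of $A$ is at most $\bar q_1$. The coupling of Step 1 then bounds every sequence by the classical game $B$ with coins $\bar q_i$. By Step 2, $R(0.002)<0$.

At $q=0.34$, use the state $|0\cdots0\rangle$, which amplitude damping leaves unchanged. From round 3 onward, choose $A$ with probability $1/10$ and $B$ otherwise, independently in each round. The averaged game is a classical history dependent game with coins $(0.0358,\,0.709,\,0.709,\,0.916)$. Its rate (3) is positive because

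$$
0.0358\times0.709>0.025>0.291\times0.084 .
$$

At each length, some fixed sequence does at least as well as this average. Hence $R(0.34)>0$.

Let $q_*$ be the smallest zero of $R$ in $[0.002,\,0.34]$. Then $q_*>0.002$, and $R(q)<0$ for $0.002\le q<q_*$. This proves (b) for all such $q$.

*Step 5: crossing the threshold with entanglement.* At $q=q_*$ there are sequences $s_j$ of lengths $n_j\to\infty$ with $V_{\rm sep}(s_j)=o(n_j)$. Since $V_{\rm sep}\le V$, equation (17) forces

$$
N(s_j)\ge\left(\frac{0.002}L-o(1)\right)n_j .
$$

Theorem 3 now gives $V(s_j)\ge V_{\rm sep}(s_j)+\kappa N(s_j)>0$ for large $j$. Fix one such sequence $s_*$.

The value $V(s_*)$ is the largest eigenvalue of a finite matrix that depends continuously on $q$. It therefore stays positive on some interval $(q',q_*)$, where (a) and (b) also hold.

For $q$ in this interval, let $\rho_*$ be a state attaining $V(s_*)$. Each copy of $s_*$ begins with $AA$ and so ignores the results of the preceding copy. The payoff of $m$ repetitions on $\rho_*^{\otimes m}$ is thus $mV(s_*)$. By (b), $\rho_*$ is entangled. ∎

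Statement (a) requires a non-unital channel. For a unital channel, such as depolarizing or phase damping, $O_A$ is traceless, so $A$ cannot lose on every state.

Theorem 4 is an existence result. We have not optimized the range of $p$ or estimated the width of the interval of $q$. It also differs from the question of ref. [13], since game $B$ keeps its history dependence. For these coins, history dependence together with any separable state is insufficient to win, and adding entanglement is sufficient.

## V. Conclusion

We have analysed history dependent quantum Parrondo's games under decoherence for arbitrary sequences and initial states. On the GHZ state, the payoff is the average of two classical payoffs plus a correction confined to the last round. For $AAB$, and for every other sequence without $BB$, separable states reproduce all payoffs.

An advantage of entanglement appears when noise is present and $B$ is played in consecutive rounds. Under the conditions of Theorem 3, it grows in proportion to the number of such pairs. With amplitude damping this advantage can decide the sign of the payoff: two games that lose on every state can be combined into a winning game, but only if the initial state is entangled.
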